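\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz-cd,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\bCat}{\mathbf{Cat}}
\newcommand{\bCAT}{\mathbf{CAT}}
\newcommand{\Cocart}{\mathrm{Cocart}}
\newcommand{\Cart}{\mathrm{Cart}}
\newcommand{\bCocart}{\mathbf{Cocart}}
\newcommand{\bCart}{\mathbf{Cart}}
\newcommand{\coPSh}{\mathrm{coPSh}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
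\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Pair}{\mathrm{Pair}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}

\title{On straightening via pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nuiten's straightening theorem, which identifies cocartesian fibrations of $(\infty,d)$-categories with diagrams of $(\infty,d)$-categories, including its full higher functoriality and uniqueness. Both sides are shown to be equivalent to a category of perfect pairings. The argument is an induction on $d$, whose inductive step rests on the Yoneda lemma and the adjoint functor theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

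A diagram of categories $F\colon C\to\Cat$ can be traded for a cocartesian fibration over $C$. Its objects are pairs $(c,x)$ with $x\in F(c)$, and a morphism $(c,x)\to(c',y)$ consists of arrows $\gamma\colon c\to c'$ and $F(\gamma)x\to y$. This correspondence is due to Grothendieck \cite{SGA1} for ordinary categories and to Lurie \cite{HTT} for $(\infty,1)$-categories. Nuiten \cite{Nui} extended it to $(\infty,d)$-categories, which we will call $d$-categories.

The aim of this text is to give a simpler proof of Nuiten's theorem. For a $(d+1)$-category $C$, let $\Cocart_d(C)$ and $\Cart_d(C)$ be the $1$-categories of $d$-cocartesian and $d$-cartesian fibrations over $C$ (Definition \ref{def:fib}). Let $\coPSh_d(C)$ be the $1$-category underlying $\Fun(C,\bCat_d)$, where $\bCat_d$ is the $(d+1)$-category of $d$-categories.

\begin{introtheorem}[{\cite[Theorem A]{Nui}}]\label{thm:A}
For every $d\geq 0$ there are equivalences
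\[
\St\colon \Cocart_d(C)\xrightarrow{\ \sim\ }\coPSh_d(C),\qquad
\St\colon \Cart_d(C)\xrightarrow{\ \sim\ }\coPSh_d(C^{\op}),
\]
natural in the $(d+1)$-category $C$, which are the identity for $C=\ast$.
\end{introtheorem}

The proof passes through an object that involves a fibration and a diagram at the same time. Suppose that $D\to C$ corresponds to $F$. An object $z\in D$ over $c$ represents a presheaf on $F(c)$, and so, by induction on $d$, it determines a $(d-1)$-cartesian fibration $M(z)\to F(c)$. These fibrations depend functorially on $z$. A family of this kind makes sense for arbitrary $D$ and $F$, and we call it a \emph{pairing}. A pairing is \emph{perfect} if it is representable in both variables by the same universal elements. We show that both forgetful functors
\[
\coPSh_d(C)\longleftarrow \Perf(C)\longrightarrow \Cocart_d(C)
\]
from the category of perfect pairings are equivalences.

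For the left functor, we observe that the representable $(d-1)$-cartesian fibrations form a $d$-cocartesian fibration $U\to\bCat_d$. A perfect pairing is the same as an identification $D\simeq F^*U$. For the right functor, we fix $D$ and let $F$ vary. The pairings that are representable in $D$ then form a limit-preserving functor of $F$, which is represented by some diagram $\St(D)$. The Yoneda lemma shows that the values of this diagram are the fibers of $D$.

The $d$-cocartesian fibrations over all bases form a $(d+1)$-cartesian fibration over $\bCat_{d+1}$ (Corollary \ref{cor:pi}). Following Nuiten, we straighten it to obtain a $(d+2)$-functor $\bCocart_d(-)\colon\bCat_{d+1}^{\op}\to\bCAT_{d+1}$. The strongest form of the theorem is then as follows.

\begin{introtheorem}[{\cite[Theorem C]{Nui}}]\label{thm:B}
The $(d+1)$-category of natural equivalences of $(d+2)$-functors
\[
\bCocart_d(-)\simeq \Fun(-,\bCat_d)
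\]
is equivalent to a point. In particular, such an equivalence exists.
\end{introtheorem}

Our proof of Theorem \ref{thm:A} comes with a formula for the mapping objects of a fibration, and Theorem \ref{thm:B} is essentially a special case of that formula.

\medskip

Let us compare this with earlier work. Nuiten first constructs a combinatorial equivalence between two kinds of fibrations of double categories \cite[Theorem B]{Nui}, and applies it $d$ times, passing through intermediate fibrations of $(d+1)$-fold categories. His proof of the higher functoriality is a separate argument, which uses tensorings, point-set models and the rigidity theorem of Barwick and Schommer-Pries. We use none of these steps, and we do not reprove the result on double categories. Loubaton \cite{Lou} treats $(\infty,\omega)$-categories by means of markings, Gray operations and a theorem that base change along a fibration preserves colimits. Gepner and Heine \cite{GHe} construct the universal fibration as an oplax slice, and announce a proof of straightening by descent and an analysis of fibrations over $\Theta$. In low dimensions there are further proofs, among them \cite{HHR,CN,Blo,SW} for $1$-categories and \cite{AS} for $2$-categories.

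Several of our ingredients are borrowed. The elementary properties of fibrations in Section \ref{sec:fib} are Nuiten's; we include proofs, partly following his, to keep the text self-contained. The vocabulary of representable and perfect pairings is adapted from Lurie's treatment of twisted arrow categories \cite[\S5.2.1]{HA}. The idea of recovering an action from an enrichment with representability properties goes back at least to Gordon and Power \cite{GP}, and fiberwise presheaf categories are used for straightening $1$-categories by Heine \cite{HeiLG}. The description of a lax slice by representable fibrations is folklore for $1$-categories.

\subsection*{Outline}
Section \ref{sec:rec} states the results that we take from the literature. Section \ref{sec:fib} treats the formal properties of fibrations. Section \ref{sec:pair} introduces pairings and contains the one computation that we need, Proposition \ref{prop:key}. The two theorems are proved in Section \ref{sec:main}.

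\subsection*{Conventions and notation}
We use the basic theory of $(\infty,1)$-categories freely. The induction starts from the straightening of left fibrations, but unlike \cite{Nui} we make no attempt to keep the background theory independent of \cite[\S3.2]{HTT}.

We write $\Cat_n$ for the $1$-category of small $n$-categories, $\bCat_n$ for its self-enrichment and $\bCAT_n$ for the large version. Mapping spaces are denoted by $\Map$, mapping objects in a higher category $T$ by $T(x,y)$, and those in a functor category by $\Nat$. We put $h_t=T(t,-)$. The category $T^{\op}$ is obtained by reversing the $1$-morphisms, and $T^\circ$ by reversing the morphisms in all dimensions. A \emph{square} is a morphism in the arrow category. An equivalence is \emph{natural} in $C$ if it is an equivalence of cartesian fibrations over the category of all $C$.

\section{Recollections on higher categories}\label{sec:rec}

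In this section we list three standard facts about higher categories, and prove a currying lemma for modules.

\subsection{Modules and the Yoneda lemma}
Let $\X$ be a $1$-category with limits and $T_\bullet$ a simplicial object in $\X$. A \emph{$T$-module} is a map of simplicial objects $X_\bullet\to T_\bullet$ such that the initial vertex induces equivalences $X_k\simeq T_k\times_{T_0}X_0$. We write $\Mod_T(\X)$ for the category of $T$-modules. A map of modules is an equivalence as soon as it is one in degree $0$.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} The category $\Cat_n$ is presentable and cartesian closed. An $(n+1)$-category is a complete Segal object $T_\bullet$ in $\Cat_n$ with $T_0$ a space, and the equivalences are the fully faithful and essentially surjective functors. The category $\Cat_{n+1}$ is generated under colimits by the categories $[1]_A$, which have two objects and an $n$-category $A$ of maps from $0$ to $1$. An object $x$ of $\Fun([1]_A,E)$ consists of objects $x_0,x_1$ and a map $A\to E(x_0,x_1)$, and there is a natural equivalence
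\begin{equation}\label{eq:nat}
\Nat(x,y)\simeq E(x_0,y_0)\times_{\Fun(A,E(x_0,y_1))}E(x_1,y_1).
\end{equation}
See \cite{Rez,GH,Hau}.

\item\label{F2} There is an equivalence $\coPSh_n(T)\simeq\Mod_T(\Cat_n)$, natural in the $(n+1)$-category $T$. The module $X$ of a functor $F$ has fibers $F(t)$ in degree $0$, and the last vertex $X_1\to X_0$ is given by the action maps $T(t,t')\times F(t)\to F(t')$. The mapping functor of $T$ corresponds to the $(T^{\op}\times T)$-module $\Tw(T)_k=T_{2k+1}$. This is the straightening of left fibrations, applied levelwise; see \cite{Boa,Ras}, and \cite[\S\S5--6]{Hin} with \cite{Hei} for a natural formulation. It is also the starting point of \cite{Nui}. By fixing it for one large $n$ and restricting, we take it to be compatible with the inclusions $\Cat_n\subseteq\Cat_{n+1}$.

\item\label{F3} The category $\coPSh_n(T)$ is presentable, with pointwise limits and colimits. Evaluation at $\id_t$ gives $\Nat(h_t,F)\simeq F(t)$. More generally, $\Nat(h_t\otimes Y,G)\simeq\mathcal Y(Y,G(t))$ for any functor $G\colon T\to\mathcal Y$ to an $(n+1)$-category tensored over $\Cat_n$. See \cite[\S6]{Hin} and \cite{Hei}.
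\end{enumerate}

By \ref{F3}, the objects $A\times h_t$ with $A\in\Cat_n$ generate $\coPSh_n(T)$ under colimits. Note also that every object of a colimit of $n$-categories comes from one of its terms: the colimit cocone factors through the full subcategory on such objects, so the inclusion of this subcategory has a section.

\subsection{Modules in two variables}

\begin{lemma}\label{lem:curry}
Let $S$ and $T$ be simplicial objects in $\X$, and regard each $S_k$ as the $T$-module $S_k\times T$. Taking diagonals defines an equivalence
\[
\Mod_S(\Mod_T(\X))\simeq\Mod_{S\times T}(\X),
\]
natural in $S$ and $T$.
\end{lemma}

\begin{proof}
The left side consists of the bisimplicial objects $X$ over $(S_k\times T_l)_{k,l}$ with $X_{k,l}\simeq(S_k\times T_l)\times_{S_0\times T_0}X_{0,0}$. The diagonal functor from all bisimplicial objects over $(S_k\times T_l)_{k,l}$ to simplicial objects over $S\times T$ has the right adjoint
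\[
R(Y)_{k,l}=(S_k\times T_l)\times_{(S\times T)(L)}Y(L),\qquad L=\Delta^k\times\Delta^l,
\]
where $Y(L)$ is the limit of $Y$ over the simplices of $L$. Now $L$ is the colimit of its nondegenerate simplices containing $(0,0)$, and these form a poset with a least element. If $Y$ is a module, it follows that $Y(L)\simeq(S\times T)(L)\times_{S_0\times T_0}Y_0$. The adjunction therefore restricts to modules. Its unit and counit are equivalences in degree zero, and hence equivalences.
\end{proof}

\section{Cocartesian fibrations of higher categories}\label{sec:fib}

This section shows that fibrations are stable under limits and exponentials. It does not involve straightening.

\subsection{Definitions and stability properties}
Let $p\colon E\to B$ be a map of $(d+1)$-categories. An arrow $\alpha\colon x\to y$ in $E$ is \emph{cocartesian} if the square
\begin{equation}\label{eq:cocart}
\begin{tikzcd}
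E(y,z)\arrow[r,"\alpha^*"]\arrow[d] & E(x,z)\arrow[d]\\
B(py,pz)\arrow[r] & B(px,pz)
\end{tikzcd}
\end{equation}
is cartesian for all $z$. We say that $p$ is \emph{pre-cocartesian} if every arrow $px\to b$ has a cocartesian lift with source $x$. The space of such lifts is then contractible. If $\alpha$ is cocartesian, then $\beta\alpha$ is cocartesian if and only if $\beta$ is. Cartesian arrows and pre-cartesian maps are defined dually.

\begin{definition}[{\cite[\S\S5.1--5.2]{Nui}}]\label{def:fib}
A \emph{$0$-cocartesian fibration} is a left fibration of $1$-categories, that is, a pre-cocartesian map for which all arrows are cocartesian. Every square between such fibrations is called \emph{strong}.

For $d\geq1$, a map $p\colon E\to B$ of $(d+1)$-categories is a \emph{homwise $(d-1)$-cartesian fibration} if each $E(x,y)\to B(px,py)$ is a $(d-1)$-cartesian fibration and the composition maps $E(y,z)\times E(x,y)\to E(x,z)$ are strong. It is a \emph{$d$-cocartesian fibration} if it is also pre-cocartesian. A square between $d$-cocartesian fibrations is \emph{strong} if it preserves cocartesian arrows and induces strong squares on mapping objects.

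We define \emph{$d$-cartesian fibrations} and their strong squares by applying $(-)^\circ$. We write $\Cocart_d$ and $\Cart_d$ for the $1$-categories of fibrations and strong squares, and $\Cocart_d(C)$ and $\Cart_d(C)$ for their fibers over $C\in\Cat_{d+1}$.
\end{definition}

In the rest of this section, \emph{fibration} means $d$-cocartesian fibration. Every statement has a cartesian dual, and the proofs are by induction on $d$. For $d=0$, only the part concerning cocartesian arrows is needed.

\begin{example}\label{ex:trivial}
The fibrations over $\ast$ are precisely the $d$-categories, and every square out of such a fibration is strong. Identity maps and maps of spaces are fibrations, and every square into one of these is strong. Both claims follow by induction, since the cocartesian arrows are the equivalences in the first case and all arrows in the second.
\end{example}

\begin{lemma}\label{lem:limits}
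The limit, in the arrow category, of a diagram of fibrations and strong squares is a fibration. An arrow in it is cocartesian, and a square into it is strong, if and only if this holds for all components.
\end{lemma}

\begin{proof}
Mapping objects in a limit are limits. This gives the homwise assertions by induction, and shows that an arrow with cocartesian components is cocartesian. The cocartesian lifts of the components of a given arrow form a diagram of contractible spaces, so they can be chosen compatibly. By uniqueness of lifts, every cocartesian arrow arises in this way.
\end{proof}

In particular, a base change $f^*E\to B'$ of a fibration $E\to B$ is a fibration, being a pullback along $\id_{B'}\to\id_B$. A square into $f^*E$ is strong if and only if the composite square into $E$ is strong. The fibers of a fibration are $d$-categories.

\begin{lemma}\label{lem:families}
Suppose that $p\colon E\to B$ has a square to a map of spaces $S\to S'$, and let $p_s$ be its fiber over $s\in S$. Then $p$ is a fibration if and only if every $p_s$ is. In that case, a square $p\to q$ is strong if and only if every composite $p_s\to q$ is.
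\end{lemma}

\begin{proof}
If $p$ is a fibration, then Lemma \ref{lem:limits} shows that $p_s$ is a fibration and that $p_s\to p$ is strong. Conversely, suppose that all $p_s$ are fibrations. For an arrow in the domain of $p_s$, the square \eqref{eq:cocart} lies over a square of path spaces of $S$ and $S'$ whose horizontal maps are equivalences. It is therefore cartesian if its fibers are, and these are the corresponding squares for $p_s$. So $p_s$-cocartesian arrows are $p$-cocartesian. Since every arrow of $B$ lies in a fiber over $S'$, the map $p$ is pre-cocartesian and all its cocartesian arrows come from the $p_s$.

Each $E(x,y)\to B(px,py)$ lies over a map of path spaces, and its fibers are maps on mapping objects of the $p_s$. The same holds for products of two such maps. The homwise assertions now follow by induction.
\end{proof}

\subsection{The $(d+2)$-category of fibrations}
For fibrations $E\to B$ and $E'\to B'$, let
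\[
[E,E']\subseteq\Fun(E,E')\times_{\Fun(E,B')}\Fun(B,B')
\]
be the full subcategory on the strong squares.

\begin{proposition}\label{prop:exp}
The projection $[E,E']\to\Fun(B,B')$ is a fibration, whose cocartesian arrows are the pointwise cocartesian transformations. It is the internal mapping object in $\Cocart_d$ for the cartesian product.
\end{proposition}

\begin{proof}
\emph{Step 1.} Call a $(d+1)$-category $T$ \emph{good} if $\Fun(T,E')\to\Fun(T,B')$ is a fibration whose cocartesian arrows, and the strong squares into which, are characterized by evaluation at the objects of $T$. We claim that every $T$ is good. Restriction along a map between good categories is strong, so colimits of good categories are good by Lemma \ref{lem:limits}. We may thus assume that $T=[1]_A$.

By \eqref{eq:nat}, an arrow with cocartesian components is cocartesian. Given an object $x$ and an arrow out of its image, choose cocartesian lifts $\mu_i\colon x_i\to y_i$ of the two components. By \eqref{eq:cocart} for $\mu_0$, there is a unique map $A\to E'(y_0,y_1)$ that makes $\mu$ a lift of the given arrow. This settles the assertions about arrows.

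By induction, the middle term of the pullback \eqref{eq:nat} for $E'$ is a $(d-1)$-cartesian fibration over the one for $B'$. The two maps into it are strong, because after evaluation at an object of $A$ they are given by composition with a fixed arrow. By Lemma \ref{lem:limits}, the pullback is a $(d-1)$-cartesian fibration, and strong squares into it are detected by the two projections. It follows that composition is strong and that $T$ is good.

\emph{Step 2.} By Step 1 and base change, the ambient category of $[E,E']$ is a fibration over $\Fun(B,B')$. To see that $[E,E']$ is one, it suffices to show that if $\mu\colon f\to g$ is pointwise cocartesian and $f$ is strong, then so is $g$. For a cocartesian arrow $\alpha\colon x\to y$, the arrow $g(\alpha)\mu_x\simeq\mu_yf(\alpha)$ is cocartesian, and hence so is $g(\alpha)$. On mapping objects, the composite
\[
E(x,y)\xrightarrow{\ g\ }E'(gx,gy)\xrightarrow{\ \mu_x^*\ }E'(fx,gy)
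\]
is $f$ followed by composition with $\mu_y$, so it is strong. The second map is a base change, so the first map is strong.

\emph{Step 3.} Let $Z$ be another fibration. By Steps 1 and 2, a strong square from $Z$ to $[E,E']$ is the same as a square $k\colon Z\times E\to E'$ that is strong in each variable separately. A strong square has this property by Example \ref{ex:trivial}. Conversely, suppose that $k$ has it. A cocartesian arrow $(\alpha,\beta)$ is the composite of $(\alpha,\id)$ and $(\id,\beta)$, so $k$ preserves it. On mapping objects, $k$ factors as
\begin{align*}
Z(z,z')\times E(x,x')&\to E'\big(k(z,x'),k(z',x')\big)\times E'\big(k(z,x),k(z,x')\big)\\
&\to E'\big(k(z,x),k(z',x')\big),
\end{align*}
and both maps are strong. So $k$ is strong.
\end{proof}

Let $\bCocart_d\subseteq\Fun([1],\bCat_{d+1})$ be the subcategory whose objects are the fibrations and whose mapping objects are the $[E,E']$. Define $\bCart_d$ dually. We write $\bCocart_d(C)$ and $\bCart_d(C)$ for the fibers over $C$. These are $(d+1)$-categories, since their mapping objects are fibers of fibrations.

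\begin{corollary}\label{cor:pi}
The projection $\pi\colon\bCocart_d\to\bCat_{d+1}$ is a $(d+1)$-cartesian fibration.
\end{corollary}

\begin{proof}
It is homwise $d$-cocartesian by Proposition \ref{prop:exp}; composition is strong because it is the composition of internal mapping objects. For a base change $f^*E'$, the fibration $[E,f^*E']$ is the base change of $[E,E']$ along $\Fun(B,f)$. So $f^*E'\to E'$ is a cartesian lift of $f$.
\end{proof}

\section{Pairings}\label{sec:pair}

From here until the end of Section \ref{sec:st}, we fix $d\geq1$ and \emph{assume Theorem \ref{thm:A} for $d-1$}. We abbreviate $\W=\Cart_{d-1}$. By naturality, the straightening of a fibration $E\to B$ in $\W$ has values $\St(E)(b)\simeq E_b$. Consequently, a strong square in $\W$ is cartesian if it is an equivalence on fibers.

\subsection{Three descriptions of pairings}

\begin{definition}\label{def:pairing}
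Let $p\colon D\to C$ be a homwise $(d-1)$-cartesian fibration and let $F\colon C\to\bCat_d$ be a functor. A \emph{pairing} of $D$ with $F$ is a functor $M\colon D\to\bCat_d$ with a natural transformation $M\to Fp$, such that:
\begin{enumerate}
\item each $M(z)\to F(pz)$ is a $(d-1)$-cartesian fibration;
\item each action map $D(x,z)\times M(x)\to M(z)$ is strong over the action map $C(px,pz)\times F(px)\to F(pz)$.
\end{enumerate}
A \emph{morphism of pairings} consists of a map $\psi\colon D\to D'$ over some $f\colon C\to C'$ that is strong on mapping objects, a map $\varphi\colon F\to F'f$, and a map $M\to M'\psi$ over $\varphi$ with strong components. We write $\Pair(D,F)$ for the category of pairings and morphisms over fixed $D$ and $F$. It is contravariant in $D$ by restriction, and in $F$ by base change.
\end{definition}

\begin{lemma}\label{lem:descriptions}
Pairings of $D$ with $F$, and their morphisms, can equivalently be described as follows:
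\begin{enumerate}
\item as lifts $u\colon D\to\bCart_{d-1}$ of $Fp$ that are strong on mapping objects, with natural transformations $u\to u'\psi$ as morphisms;
\item as modules in $\W$ over the simplicial object $D_\bullet\to C_\bullet$, whose base is the $C$-module of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the exponential law of Proposition \ref{prop:exp}. For (2), note that $D_k\to C_k$ lies over $D_0^{k+1}\to C_0^{k+1}$, with fibers given by products of mapping objects. By Lemma \ref{lem:families}, it defines a simplicial object in $\W$.

By \ref{F2}, a natural transformation $M\to Fp$ is a map from a $D$-module $M_\bullet$ to the $C$-module $F_\bullet$ over $p$. By Lemma \ref{lem:families}, conditions (1) and (2) of Definition \ref{def:pairing} say that $M_0\to F_0$ lies in $\W$ and that the action $M_1\to M_0$ is strong. Since $M_k\simeq D_k\times_{D_0}M_0$, Lemma \ref{lem:limits} shows that this holds if and only if $M_\bullet\to F_\bullet$ is a module in $\W$. The same two lemmas identify the morphisms.
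\end{proof}

\begin{lemma}\label{lem:descent}
The functor $F\mapsto\Pair(D,F)$ takes colimits in $\coPSh_d(C)$ to limits.
\end{lemma}

\begin{proof}
The functor $B\mapsto\Cart_{d-1}(B)\simeq\coPSh_{d-1}(B^{\op})$ takes colimits to limits. For a diagram $G\colon I\to\Cat_d$ indexed by a $1$-category, let $\W(G)$ be the category of its lifts to $\W$. We claim that $G\mapsto\W(G)$ takes colimits to limits as well. Replacing $I$ by $I\times[k]$, it suffices to treat the spaces of lifts. These take colimits in $I$ to limits, so we may assume that $I$ is $[0]$ or $[1]$. The first case was just noted. The second follows from it, since a lift of $f\colon B\to B'$ consists of fibrations $E$ and $E'$ with a map $E\to f^*E'$ in $\Cart_{d-1}(B)$.

The functor $F\mapsto F_\bullet$ preserves colimits, because $F_k$ is the colimit of the products $C(c_{k-1},c_k)\times\dots\times C(c_0,c_1)\times F(c_0)$ over the space $C_0^{k+1}$. Hence the slice of $\W(F_\bullet)$ over $F_\bullet\times_{C_\bullet}D_\bullet$ takes colimits in $F$ to limits. By Lemma \ref{lem:descriptions}, $\Pair(D,F)$ is the full subcategory of this slice where the maps $M_k\to D_k\times_{D_0}M_0$ in $\Cart_{d-1}(F_k)$ are equivalences. These maps are compatible with base change, and equivalences in a limit of categories are detected on components.
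\end{proof}

\subsection{Moving a variable from the base to the fiber}
A $d$-category $A$ defines a homwise $(d-1)$-cartesian fibration $A^{\op}\to\ast$, and so a simplicial object in $\W$. The base of a module over it is a constant simplicial object $B$.

\begin{proposition}\label{prop:transpose}
Let $A$ be a $d$-category.
\begin{enumerate}
\item Modules over $A^{\op}$ in $\W$ with base $B$ are equivalent to objects of $\Cart_{d-1}(A\times B)$, naturally in $A$ and $B$. This equivalence is the identity for $A=\ast$ and is given by straightening for $B=\ast$.
\item For a homwise $(d-1)$-cartesian fibration $D\to C$ and $G\colon C\to\bCat_d$, there is an equivalence
\[
\Pair(D,A\times G)\simeq\Pair(A^{\op}\times D,G),
\]
natural in all variables. At each object of $D$ it is given by \textup{(1)}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By the inductive hypothesis, \ref{F2} and Lemma \ref{lem:curry}, we have
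\begin{align*}
\Mod_{A^{\op}}\big(\Cart_{d-1}(B)\big)&\simeq\Mod_{A^{\op}}\big(\Mod_{B^{\op}}(\Cat_{d-1})\big)\\
&\simeq\Mod_{(A\times B)^{\op}}(\Cat_{d-1})\simeq\Cart_{d-1}(A\times B).
\end{align*}
The first step uses that straightening is natural and is the identity over $\ast$, so that it takes $A_k\times B\to B$ to the constant presheaf with value $A_k$.

(2) Lemma \ref{lem:curry} gives $\Mod_{A^{\op}\times D}(\W)\simeq\Mod_D(\Mod_{A^{\op}}(\W))$. By (1), $\Mod_{A^{\op}}(\W)$ is the category of pairs $(B,E\to A\times B)$, and its pullbacks are computed in $\W$. By naturality along $A\to\ast$, the object $D_k$ corresponds to $A\times D_k\to A\times C_k$. A $D$-module in this category with base $G$ is thus the same as a $D$-module in $\W$ with base $A\times G$. We conclude by Lemma \ref{lem:descriptions}.
\end{proof}

We will say that corresponding objects in Proposition \ref{prop:transpose} are \emph{transposes} of each other. If $N$ is the transpose of a pairing $M$, then by naturality in $A$, the fiber of $M(z)$ over $a\in A$ is $N(a,z)$.

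\begin{corollary}\label{cor:enriched}
There is an equivalence of $d$-categories
\[
\St\colon\bCart_{d-1}(B)\simeq\Fun(B^{\op},\bCat_{d-1}).
\]
It takes a functor $A^{\op}\to\bCart_{d-1}(B)$ to the straightening of its transpose.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:descriptions} and Example \ref{ex:trivial}, such a functor is an $A^{\op}$-module in $\W$ with base $B$. Transposing and straightening identifies these with functors $A^{\op}\times B^{\op}\to\bCat_{d-1}$, naturally in $A$.
\end{proof}

\subsection{Representable pairings}
An object $y\in Y_b$ of a fibration $Y\to B$ in $\W$ is \emph{universal} if the induced map $B(-,b)\to\St(Y)$ is an equivalence. If such an object exists, it is unique up to equivalence and we call $Y$ \emph{representable}. For each $b$ there is, up to equivalence, a unique fibration with a universal object over $b$.

\begin{definition}\label{def:perfect}
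Let $p\colon D\to C$ be a $d$-cocartesian fibration and $M$ a pairing of $D$ with $F$. An \emph{element} of $M$ is an object $m\in M(x)$ for some $x\in D$; it lies over an object $\xi\in F(px)$. We say that $m$ is \emph{right universal} if it is a universal object of $M(x)\to F(px)$. It is \emph{left universal} if the square
\begin{equation}\label{eq:left}
\begin{tikzcd}
D(x,z)\arrow[r,"m"]\arrow[d] & M(z)\arrow[d]\\
C(px,pz)\arrow[r,"\xi"] & F(pz)
\end{tikzcd}
\end{equation}
given by acting on $m$ and $\xi$ is cartesian for all $z$.

The pairing is \emph{left representable} if every object of every $F(c)$ lifts to a left universal element. It is \emph{perfect} if, in addition, every $M(x)$ is representable and the left and right universal elements coincide. We write $\Perf(C)$ for the category of triples $(D,F,M)$ with $M$ perfect. Its morphisms are the morphisms of pairings over $\id_C$ for which $\psi$ is strong and which preserve universal elements.
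\end{definition}

\begin{remark}\label{rem:left}
Left universal lifts of $\xi\in F(c)$ are unique, since they corepresent the functor $z\mapsto M(z)_\xi$ on $D_c$. By pasting cartesian squares, a cocartesian arrow of $D$ carries left universal elements to left universal elements. For the same reason, an element of a base change $\varphi^*M$ is left universal if and only if its image in $M$ is.
\end{remark}

\begin{proposition}\label{prop:key}
Fix $c\in C$. The following categories are equivalent over $\Cat_d\times\Cocart_d(C)$:
\begin{enumerate}
\item the category of triples $(A,D,t)$, where $t\colon A\to D_c$ is a functor;
\item the category of triples $(A,D,M)$, where $M$ is a left representable pairing of $D$ with $A\times h_c$. Its morphisms are the morphisms of pairings, over a map $A\to A'$ and a strong map $D\to D'$, that preserve left universal elements.
\end{enumerate}
The equivalence takes $t$ to the transpose of $N_t(a,z)=D(ta,z)\to C(c,pz)$.
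\end{proposition}

\begin{proof}
The pairing $N_t$ of $A^{\op}\times D$ with $h_c$ is the base change of $\Tw(D)\to\Tw(C)$ along
\[
t^{\op}\times\id\colon A^{\op}\times D\to D^{\op}\times D\quad\text{over}\quad\{c\}\times C\to C^{\op}\times C.
\]
In particular, it is functorial in $(A,D,t)$.

Let $M$ be any pairing of $D$ with $A\times h_c$, and let $N$ be its transpose. An element $m\in M(x)$ over $(a,\id_c)$ is left universal if and only if the induced map $D(x,-)\to N(a,-)$ is an equivalence. For $N=N_t$, such an element is an arrow $ta\to x$ in $D_c$, and it is left universal if and only if it is invertible. Every object $(a,\gamma)$ is the image of $(a,\id_c)$ under $\gamma$. So by Remark \ref{rem:left}, the existence and the preservation of left universal elements can be tested over the objects $(a,\id_c)$. In particular, we have a functor from (1) to (2).

By the Yoneda lemma, the functor
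\[
D_c^{\op}\to\Fun(D,\bCat_d)_{/h_cp},\qquad x\mapsto D(x,-),
\]
is fully faithful: the maps $D(x,-)\to D(y,-)$ over $h_cp$ form the fiber of $D(y,x)\to C(c,c)$ over $\id_c$. Regard $N$ as a functor from $A^{\op}$ to this slice. Then $M$ is left representable if and only if $N$ factors through $D_c^{\op}$, that is, if and only if $N\simeq N_t$ for some $t$. This proves essential surjectivity.

Finally, fix $g\colon A\to A'$ and a strong map $\psi\colon D\to D'$. By the Yoneda lemma, the transformations $D(ta,z)\to D'(t'ga,\psi z)$ over $C(c,pz)$, natural in $a$ and $z$, are the natural transformations $t'g\to\psi t$ of functors $A\to D'_c$. Their components are strong, being given by $\psi$ followed by composition with an arrow. They preserve left universal elements if and only if $t'g\to\psi t$ is invertible. This proves full faithfulness.
\end{proof}

\section{Straightening and unstraightening}\label{sec:main}

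We now show that a perfect pairing is determined by each of its two variables. This completes the induction, and Theorem \ref{thm:B} then follows formally.

\subsection{Unstraightening}

\begin{lemma}\label{lem:yoneda}
Let $Y\to B$ be a fibration in $\W$ with a universal object $y$ over $b$. For every $E\to B'$ in $\W$, the following square is cartesian:
\[
\begin{tikzcd}
{[Y,E]}\arrow[r,"\mathrm{ev}_y"]\arrow[d] & E\arrow[d]\\
\Fun(B,B')\arrow[r,"\mathrm{ev}_b"] & B'.
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
The square is strong, so it suffices to compare fibers. Let $X$ be a $(d-1)$-category. By Proposition \ref{prop:exp}, a map from $X$ to the fiber over $f\colon B\to B'$ is a map $X\times Y\to f^*E$ in $\Cart_{d-1}(B)$. Straightening turns this into a map $X\times B(-,b)\to\St(f^*E)$. By the Yoneda lemma, evaluation at $y$ identifies such maps with maps $X\to E_{f(b)}$.
\end{proof}

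Let $U\subseteq\bCart_{d-1}$ be the full subcategory on the representable fibrations.

\begin{proposition}\label{prop:U}
The projection $U\to\bCat_d$ is a $d$-cocartesian fibration with small fibers. An arrow in $U$ is cocartesian if and only if it preserves universal objects.
\end{proposition}

\begin{proof}
The projection is a homwise $(d-1)$-cartesian fibration by the dual of Proposition \ref{prop:exp}. Its fibers are small, since the representable presheaves on $B$ form a small category.

Suppose that $g\colon Y\to Y'$ preserves universal objects. By Lemma \ref{lem:yoneda}, $[Y',E]$ and $[Y,E]$ are compatible base changes of $E$, so $g$ is cocartesian. Given $f\colon B\to B'$ and a universal object $y\in Y_b$, choose $Y'\to B'$ with a universal object $y'$ over $f(b)$. Lemma \ref{lem:yoneda} provides a map $Y\to Y'$ over $f$ taking $y$ to $y'$. So cocartesian lifts exist, and by their uniqueness all of them preserve universal objects.
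\end{proof}

\begin{proposition}\label{prop:un}
A pairing of $D$ with $F$ is perfect if and only if the corresponding functor $u\colon D\to\bCart_{d-1}$ takes values in $U$ and induces an equivalence $D\simeq F^*U$. The forgetful functor $\Perf(C)\to\coPSh_d(C)$ is an equivalence.
\end{proposition}

\begin{proof}
Both conditions in the first assertion require that $u$ takes values in $U$, so assume this. If $m\in M(x)$ is right universal, then Lemma \ref{lem:yoneda} identifies the pullback in \eqref{eq:left} with $(F^*U)(x,z)$. Thus $D\to F^*U$ is fully faithful if and only if all right universal elements are left universal. In that case, it is essentially surjective if and only if each $\xi\in F(c)$ lifts to a right universal element. By uniqueness of left universal lifts, these two conditions together say that $M$ is perfect.

The projection $F^*U\to U$ is strong, so it defines a perfect pairing for every $F$. This gives essential surjectivity.

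For full faithfulness, fix perfect pairings $(D,F,u)$ and $(D',F',u')$ and a map $\varphi\colon F\to F'$. Since $D'\simeq F'^*U$, a strong map $\psi\colon D\to D'$ is the same as an object $v=u'\psi$ of $[D,U]$ over $F'$. By Lemma \ref{lem:descriptions} and Proposition \ref{prop:U}, a morphism of perfect pairings over $\varphi$ consists of such an object and a pointwise cocartesian arrow $u\to v$ over $\varphi$. In other words, it is a cocartesian lift of $\varphi$ with source $u$ along
\[
[D,U]\to\Fun(C,\bCat_d).
\]
The space of these lifts is contractible by Proposition \ref{prop:exp}, applied in a larger universe.
\end{proof}

\subsection{Straightening}\label{sec:st}
Fix a $d$-cocartesian fibration $D\to C$, and let $L(D,F)$ be the space of left representable pairings of $D$ with $F$. By Remark \ref{rem:left}, left representability is a condition on each object $\xi\in F(c)$ that is preserved and detected by base change. Every object of a colimit comes from one of its terms, so Lemma \ref{lem:descent} implies that $L(D,-)$ takes colimits to limits. On generators, Proposition \ref{prop:key} gives
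\[
L(D,A\times h_c)\simeq\Map(A,D_c),
\]
naturally in $A$. In particular, all values of $L(D,-)$ are small. Since $\coPSh_d(C)$ is presentable, $L(D,-)$ is representable \cite[Proposition 5.5.2.2]{HTT} by a functor
\[
\St(D)\colon C\to\bCat_d\qquad\text{with}\qquad\St(D)(c)\simeq D_c.
\]

Let $M$ be a left representable pairing of $D$ with $F$, and write $t_c\colon F(c)\to D_c$ for the components of its classifying map. By construction, the base change of $M$ along $F(c)\times h_c\to F$ is the transpose of $N_{t_c}$. Evaluating at $z\in D_c$ and restricting to $F(c)\times\{\id_c\}$, we find that
\begin{equation}\label{eq:M}
\St\big(M(z)\big)\simeq D_c(t_c(-),z).
\end{equation}

\begin{proposition}\label{prop:st}
A left representable pairing of $D$ with $F$ is perfect if and only if its classifying map $F\to\St(D)$ is an equivalence. The forgetful functor $\Perf(C)\to\Cocart_d(C)$ is an equivalence.
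\end{proposition}

\begin{proof}
By \eqref{eq:M}, an element of $M(z)$ over $\xi\in F(c)$ is an arrow $m\colon t_c\xi\to z$ in $D_c$. It is left universal if and only if it is invertible. It is right universal if and only if the map
\[
F(c)(-,\xi)\to D_c(t_c(-),z),\qquad\zeta\mapsto m\circ t_c(\zeta),
\]
is an equivalence. If every $t_c$ is an equivalence, then these conditions agree and every $z$ admits such an $m$, so $M$ is perfect. Conversely, suppose that $M$ is perfect. The identity of $t_c\xi$ is right universal, so $t_c$ is fully faithful. Every $M(z)$ has a left universal element, so $t_c$ is essentially surjective.

It follows that the universal pairing of $D$ with $\St(D)$ is perfect, which gives essential surjectivity.

For full faithfulness, fix a strong map $\psi\colon D\to D'$ over $C$. Let $L(\psi,F)$ be the space of triples consisting of $M\in L(D,F)$, $M''\in L(D',F)$ and a map $M\to M''\psi$ in $\Pair(D,F)$ that preserves left universal elements. Like $L(D,-)$, this takes colimits in $F$ to limits. The forgetful map
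\begin{equation}\label{eq:forget}
L(\psi,F)\to L(D,F)
\end{equation}
is an equivalence for $F=A\times h_c$: by Proposition \ref{prop:key}, its fiber over $t$ is the space of functors $t''$ with an equivalence $t''\simeq\psi t$. It is therefore an equivalence for all $F$.

Now let $(D,F,M)$ and $(D',F',M')$ be perfect. Since $F'\simeq\St(D')$, sending $\varphi$ to $\varphi^*M'$ gives an equivalence $\Map(F,F')\simeq L(D',F)$. So the space of morphisms of perfect pairings over $\psi$ is the fiber of \eqref{eq:forget} over $M$, which is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The cartesian statement follows from the cocartesian one by conjugating with $(-)^\circ$. Indeed, $(-)^\circ$ reverses the cells of $\bCat_d$ in dimensions $\geq2$, so it identifies $\coPSh_d(C^\circ)$ with $\coPSh_d(C^{\op})$.

For $d=0$, the left fibrations over $C$ are the $C$-modules in spaces \cite[\S1]{Boa}, so the theorem is \ref{F2}. For $d\geq1$, Propositions \ref{prop:un} and \ref{prop:st} give equivalences
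\[
\Cocart_d(C)\xleftarrow{\ \sim\ }\Perf(C)\xrightarrow{\ \sim\ }\coPSh_d(C).
\]
To see that they are natural, allow arbitrary maps $f\colon C\to C'$ in the definition of morphisms of perfect pairings. The restriction of a perfect pairing along $f$ is perfect, since $f^*F^*U\simeq(Ff)^*U$, and restriction preserves and detects right universal elements. The categories $\Perf(C)$ are thus the fibers of a cartesian fibration over $\Cat_{d+1}$, and both forgetful functors preserve cartesian arrows.

For $C=\ast$, Proposition \ref{prop:key} identifies the category of left representable pairings with the category of arrows $F\to D$ in $\Cat_d$. The perfect ones are the invertible arrows, so the resulting equivalence is the identity.
\end{proof}

\subsection{Higher functoriality}
All results of Section \ref{sec:pair} are now available in every dimension and every universe. They describe the mapping objects of a fibration as follows.

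\begin{proposition}\label{prop:hom}
Let $n\geq1$.
\begin{enumerate}
\item Let $D\to C$ be an $n$-cocartesian fibration with straightening $F$. For $c\in C$ and $z\in D_{c'}$, the composite
\[
D_c^{\op}\xrightarrow{\ D(-,z)\ }\bCart_{n-1}\big(C(c,c')\big)\xrightarrow[\sim]{\ \St\ }\Fun\big(C(c,c')^{\op},\bCat_{n-1}\big)
\]
is equivalent to the functor $x\mapsto\big(\gamma\mapsto D_{c'}(F(\gamma)x,z)\big)$.
\item Let $E\to B$ be an $n$-cartesian fibration with straightening $\Phi$. For $x\in E_a$ and $b\in B$, the composite
\[
E_b\xrightarrow{\ E(x,-)\ }\bCocart_{n-1}\big(B(a,b)\big)\xrightarrow[\sim]{\ \St\ }\Fun\big(B(a,b),\bCat_{n-1}\big)
\]
is equivalent to the functor $e\mapsto\big(f\mapsto E_a(x,\Phi(f)e)\big)$.
\end{enumerate}
Here $\St$ is the equivalence of Corollary \ref{cor:enriched} or its conjugate by $(-)^\circ$.
\end{proposition}

\begin{proof}
Let $M$ be the perfect pairing of $D$ with $F$, and identify $F(c)$ with $D_c$ using $t_c$. The base change of $M$ along $D_c\times h_c\to F$ is the transpose of $N_{\id}=D(-,-)$. Evaluating at $z$, we see that the transpose of $D(-,z)$ is the base change of $M(z)\to D_{c'}$ along the action map $D_c\times C(c,c')\to D_{c'}$. By \eqref{eq:M}, $M(z)$ straightens to $D_{c'}(-,z)$, so (1) follows from the naturality of straightening. Applying $(-)^\circ$ gives (2).
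\end{proof}

\begin{lemma}\label{lem:rigid}
The full subcategory of $\Fun(\bCat_n,\bCat_n)$ on the equivalences is equivalent to a point.
\end{lemma}

\begin{proof}
The identity functor is $h_\ast$. An equivalence $\sigma$ preserves the terminal object, so
\[
\sigma\simeq\bCat_n(\ast,\sigma(-))\simeq\bCat_n(\sigma(\ast),\sigma(-))\simeq h_\ast.
\]
By the Yoneda lemma, $\Nat(h_\ast,h_\ast)\simeq\ast$.
\end{proof}

We define $\Phi=\bCocart_d(-)\colon\bCat_{d+1}^{\op}\to\bCAT_{d+1}$ to be the straightening of the fibration $\pi$ of Corollary \ref{cor:pi}, formed in the next universe.

\begin{remark}
This is the same functor as in \cite{Nui}, since the natural straightening equivalence is unique on spaces of objects. Indeed, two such equivalences differ by an automorphism of the presheaf $\Map(-,\bCat_n)$ on $\Cat_{n+1}$. Small $(n+1)$-categories are dense in large ones, so this is an automorphism of $\bCat_n$, and Lemma \ref{lem:rigid} applies.
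\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Example \ref{ex:trivial}, we have $\Phi(\ast)\simeq\bCat_d$. Apply \ref{F3} with $T=\bCat_{d+1}$, $t=\ast$ and $\mathcal Y=\bCAT_{d+1}^{\op}$. It shows that evaluation at $\ast$ is an equivalence
\begin{equation}\label{eq:ev}
\Nat\big(\Phi,\Fun(-,\bCat_d)\big)\simeq\Fun(\bCat_d,\bCat_d).
\end{equation}
Let $\mu$ be the transformation corresponding to the identity. Its component $\mu_C$ sends a fibration $D$ to the functor $c\mapsto\Phi(c)D$ on $C=\Fun(\ast,C)$.

Apply Proposition \ref{prop:hom}(2) to $\pi$, with $a=\ast$, $b=C$ and $x$ the terminal object of $\Phi(\ast)$. Since $\bCat_d(\ast,-)$ is the identity, the proposition identifies $\mu_C$ with the functor
\[
D\mapsto\St\big([\ast,D]\to\Fun(\ast,C)\big).
\]
But $[\ast,D]\to\Fun(\ast,C)$ is just $D\to C$, naturally in $D$. So $\mu_C$ is the restriction to small fibrations of the equivalence of $(d+1)$-categories between large fibrations over $C$ and $\Fun(C,\bCAT_d)$. This equivalence takes a fibration to the diagram of its fibers. A fibration with small base and small fibers is small, by induction on $d$, because the fibers of its maps on mapping objects are mapping objects in its fibers. Hence $\mu_C$ is an equivalence onto $\Fun(C,\bCat_d)$, and $\mu$ is a natural equivalence.

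Under \eqref{eq:ev}, the natural equivalences therefore form a nonempty full subcategory of the category of self-equivalences of $\bCat_d$. By Lemma \ref{lem:rigid}, it is equivalent to a point.
\end{proof}

\end{document}
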